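\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\begin{document}

\title{Nagata dimension of isometrically homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a proper isometrically homogeneous metric space homeomorphic to $\R^n$ has Nagata dimension $n$ if and only if it is linearly connected. The case $n=1$ is a theorem of Le Donne. We also determine the Nagata dimension of every abelian group with an invariant distance: it is the least rank of Bohr sets that approximate the balls at all scales. In particular, we characterize the homogeneous curves of infinite Nagata dimension, which answers a question of Le Donne.
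\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A metric space is {\em isometrically homogeneous} when any point can be carried to any other by an isometry of the space onto itself. The solution of Hilbert's fifth problem describes the topology of such spaces under mild assumptions, but it leaves great freedom to the distance. Even on the real line, an invariant distance may fail to be doubling, and its balls may be badly disconnected.

A metric space is {\em linearly connected} if, for some $\lambda\geq1$, any two points $x,y$ lie in a connected set of diameter at most $\lambda d(x,y)$. It is {\em proper} if its closed balls are compact. Le Donne \cite{LD} proved that, for a proper isometrically homogeneous space homeomorphic to $\R$, linear connectedness is equivalent to having Nagata dimension $1$. Our main result is that this equivalence holds in every dimension.

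\begin{theorem}\label{main}
A proper isometrically homogeneous metric space homeomorphic to $\R^n$ has Nagata dimension $n$ if and only if it is linearly connected.
\end{theorem}

Nothing is assumed about the isometry group beyond transitivity. For example, the theorem covers all proper left-invariant distances on simply connected solvable Lie groups and on the universal cover of $\mathrm{SL}_2(\R)$. In each direction, the resulting constant depends only on $n$ and on the given constant.

Our second result gives the exact value of the Nagata dimension for all homogeneous curves, and in fact for all abelian metric groups; see Theorem \ref{abelian}.

\subsection{Earlier contributions and remarks}
Besides the case $n=1$, it is shown in \cite{LD} that a proper, linearly connected, translation-invariant distance on the vector group $\R^n$ has Nagata dimension $n$. The converse is obtained there only for $n=1$. Higes and Peng \cite{HP} computed the Nagata dimension of connected Lie groups with left-invariant Riemannian metrics. They combined the Hurewicz theorem of \cite{BDLM} with estimates on the distortion of subgroups, which are not available for general distances. For the structure theory of homogeneous spaces with general distances, see \cite{CKLNO}.

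Higes constructed invariant distances of every Nagata dimension on locally finite groups \cite{H1}, and of infinite Nagata dimension on $\Z$ \cite{H2}. Le Donne \cite[Section 1.1]{LD} asked whether infinite Nagata dimension has a characterization in the spirit of his theorem. Doubling spaces have finite Nagata dimension \cite{LS,LR}, but the converse fails for homogeneous curves \cite{LD}.

We do not decide whether linear connectedness forces the Nagata and topological dimensions to agree on homogeneous manifolds that are not contractible. The opposite implication fails for such manifolds, by Theorem \ref{examples}.

\subsection{Definitions and further results}
Distances on Lie groups are always assumed to induce the manifold topology. Given a left-invariant distance on a group, we write $\norm g$ for the distance from $g$ to the identity, and $B_s:=\{g:\norm g\leq s\}$.

\begin{definition}[Nagata dimension]
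A cover of a metric space is {\em $D$-bounded} if its members have diameter at most $D$. It has {\em $s$-multiplicity} at most $M$ if no set of diameter $\leq s$ meets more than $M$ members. We say that $\dim_NX\leq k$, {\em with constant} $c\geq1$, if for each $s>0$ the space $X$ has a $cs$-bounded cover of $s$-multiplicity at most $k+1$. The {\em Nagata dimension} $\dim_N X$ is the least such $k$, or $\infty$ if there is none.
\end{definition}

We use two facts from \cite[Theorem 2.2 and Proposition 2.5]{LS}. The Nagata dimension is at least the topological dimension. Moreover, after replacing $c$ by a constant depending only on $c$ and $k$, one may take the covers to be {\em $(k+1)$-colored at scale $s$}: each member has one of $k+1$ colors, and distinct members of the same color are more than $s$ apart.

\begin{definition}[Bohr sets and approximate subgroups]
A {\em Bohr set of rank $k$} in an abelian group $G$ is a set
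$$\{x\in G\;:\;|\chi_i(x)|\leq1\text{ for }i=1,\dots,k\},$$
where each $\chi_i$ is a homomorphism, possibly trivial, from $G$ to $\R$ or to a circle $\R/\ell_i\Z$ with $\ell_i\geq4$. Here $|\cdot|$ is the distance to $0$. A {\em $K$-approximate subgroup} is a symmetric set $D\ni0$ such that $D+D$ is covered by $K$ translates of $D$.
\end{definition}

The next theorem assumes neither properness nor local compactness.

\begin{theorem}\label{abelian}
Let $G$ be an abelian group with an invariant distance, and let $G_s$ be the subgroup generated by $B_s$.
\begin{enumerate}
\item[(i)] For each integer $k\geq0$, one has $\dim_NG\leq k$ if and only if there is $C$ such that, for every $s>0$, some Bohr set $T$ of rank $k$ in $G_s$ satisfies $B_s\subseteq T\subseteq B_{Cs}$.
\item[(ii)] One has $\dim_NG<\infty$ if and only if there are $C$ and $K$ such that, for every $s>0$, some $K$-approximate subgroup $D$ satisfies $B_s\subseteq D\subseteq B_{Cs}$.
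\end{enumerate}
\end{theorem}

An isometrically homogeneous space homeomorphic to $\R$ is isometric to $\R$ with a translation-invariant distance; see \cite{LD} or Theorem \ref{reduction}. Thus the following result applies to all homogeneous curves. It also removes properness from Le Donne's theorem.

\begin{corollary}\label{curves}
A translation-invariant distance on $\R$, proper or not, has Nagata dimension at most $k$ if and only if there is $C$ such that, for every $s>0$, there are $\alpha_i\in\R$ and $\ell_i\in\{0\}\cup[4,\infty)$ with
$$B_s\subseteq\{x\in\R\;:\;\dist(\alpha_ix,\ell_i\Z)\leq1\text{ for }i=1,\dots,k\}\subseteq B_{Cs}.$$
The Nagata dimension is $1$ if and only if the distance is linearly connected.
\end{corollary}

Finally, all values of the dimension occur, and for $n=2$ neither properness nor contractibility can be dropped from Theorem \ref{main}.

\begin{theorem}\label{examples}
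For each $k\in\{1,2,\dots,\infty\}$ there is a proper invariant distance on $\R$ of Nagata dimension $k$. There are an invariant distance on $\R^2$ and a proper invariant distance on $\R\times\R/\Z$ that have Nagata dimension $2$ and are not linearly connected.
\end{theorem}

\section{Linear connectedness and Nagata dimension of Lie groups}

In this section we prove Theorem \ref{main} for the following groups. Section \ref{sec:reduction} reduces the general case to them.

\begin{definition}
A Lie group $G$ is {\em flagged} if it is trivial, or if it is connected and has a closed flagged subgroup $H$ such that $H\backslash G$ is homeomorphic to $\R$.
\end{definition}

The subgroup $H$ need not be normal. Given a left-invariant distance on a connected Lie group $G$, set
$$\norm g_*:=\inf\{r\;:\;e\text{ and }g\text{ lie in a connected subset of }B_r\}.$$
This is a variant of a construction in \cite{LD}. Taking inverses, products and conjugates of connected sets, we get $\norm g\leq\norm g_*=\norm{g^{-1}}_*$ and
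\begin{equation}\label{star}
\norm{gh}_*\leq\norm g_*+\norm h_*,\qquad \norm{ghg^{-1}}_*\leq\norm h_*+2\norm g.
\end{equation}
So $d_*(g,h):=\norm{g^{-1}h}_*$ is a left-invariant distance. Its open ball of radius $r$ about $e$ is the component of $e$ in the corresponding open $d$-ball. Hence $d_*$ induces the manifold topology, has path-connected open balls, and is proper if $d$ is. If $G$ is $\lambda$-linearly connected, then $d_*\leq\lambda d$. If $d_*\leq\lambda d$, then $G$ is $3\lambda$-linearly connected.

We start with the harder implication.

\begin{theorem}\label{hard}
Let $G$ be a flagged group of dimension $n$ with a proper left-invariant distance $d$. If $\dim_NG\leq n$ with constant $c$, then $d_*\leq C(n)\,c\,d$.
\end{theorem}

Here is the plan. Given $x\in G$, we regard repeated multiplication by $x$ as an extra coordinate, as in the cylinder argument of \cite{LD}. Lebesgue's covering theorem then gives arbitrarily long motions in this coordinate that stay in a fixed ball. From them we extract a bounded sequence $(y_j)_{j\in\Z}$ that is a homomorphism sending $1$ to $x$, up to errors of controlled $d_*$-size. Finally, we use the order of the line $H\backslash G$ to move this sequence into $H$, and conclude by induction that it is $d_*$-bounded.

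\subsection{Topological tools}
Let $\delta>0$. A map $h$ from a topological space to a metric space is {\em $\delta$-continuous} if each point $z$ has a neighborhood on which $d(h(\cdot),h(z))\leq\delta$.

\begin{lemma}\label{lebesgue}
Let $X$ have a $D$-bounded cover of $3\delta$-multiplicity at most $M$, and let $h:Z\to X$ be $\delta$-continuous.
\begin{enumerate}
\item[(a)] If $Z$ is a product of $M$ compact intervals, then two opposite faces are joined by an axis-parallel polygonal path whose image under $h$ has diameter at most $D+2\delta$.
\item[(b)] If $Z=S^{2M-1}$, then $d(h(z),h(-z))\leq D+2\delta$ for some $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each member $U$ of the cover, let $O_U$ be the interior of $\{z:\dist(h(z),U)\leq\delta\}$. These open sets cover $Z$, each point lies in at most $M$ of them, and $\diam h(O_U)\leq D+2\delta$.

In case (a), Lebesgue's covering theorem shows that a component of some $O_U$ meets two opposite faces. Being open and connected, it contains the required path.

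In case (b), a partition of unity maps $Z$ to the nerve of a finite subcover. The nerve has dimension at most $M-1$, so it embeds in $\R^{2M-1}$. By the Borsuk--Ulam theorem, two antipodal points have the same image. They lie in a common $O_U$.
\end{proof}

\begin{lemma}[Mountain climbing]\label{climb}
Let $f_1,f_2:[0,1]\to[a,b]$ be continuous, with $f_i(0)=a$ and $f_i(1)=b$. Then $(0,0)$ and $(1,1)$ lie in a connected subset of $\{(u,v):f_1(u)=f_2(v)\}$.
\end{lemma}

\begin{proof}
For piecewise linear functions the two points are joined by a path in this set; this is the classical mountain climbing theorem \cite{W}. In general, approximate uniformly by piecewise linear functions and take a Hausdorff limit of the resulting continua.
\end{proof}

\begin{lemma}\label{loop}
Let $\gamma:[0,1]\to G$ and $f:[0,1]\to\R$ be continuous, with $f(0)=f(1)$. Put $h:=\gamma(1)\gamma(0)^{-1}$ and
$$E:=\{\gamma(v)\gamma(u)^{-1}\;:\;f(u)=f(v)\}.$$
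Then $e$ and $h$ lie in a connected subset of the product set $EEE$.
\end{lemma}

\begin{proof}
Extend both maps to $[0,2]$ by $\gamma(u+1):=h\gamma(u)$ and $f(u+1):=f(u)$. Let $u_0\in[0,1]$ be a minimum point of $f$, and $u_1\in[u_0,u_0+1]$ a maximum point. Apply Lemma \ref{climb} to $f$ on $[u_0,u_1]$ and to $f$ on $[u_1,u_0+1]$ run backwards. We get a connected set of pairs $(u,v)$ with $f(u)=f(v)$ that contains $(u_0,u_0+1)$ and $(u_1,u_1)$. Its image under $(u,v)\mapsto\gamma(v)\gamma(u)^{-1}$ contains $h$ and $e$. The image lies in $\{e,h\}E\{e,h^{-1}\}\subseteq EEE$.
\end{proof}

\begin{corollary}\label{subgroup}
Let $H\subseteq G$ be a closed connected subgroup with $H\backslash G$ homeomorphic to $\R$. Let $\norm\cdot_*^H$ be computed in $H$, for the restricted distance. Then $\norm h_*\leq\norm h_*^H\leq6\norm h_*$ for all $h\in H$.
\end{corollary}

\begin{proof}
The first inequality is clear. If $\norm h_*<r$, take a path $\gamma$ in $B_r$ from $e$ to $h$, and apply Lemma \ref{loop} with $f(u):=H\gamma(u)$. Here $E\subseteq H\cap B_{2r}$.
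\end{proof}

\subsection{Proof of Theorem \ref{hard}}
In this subsection $G$ is flagged of dimension $n$, the distance is proper, and $H$ is a subgroup as in the definition. Given $R>0$, we write $a\equiv b$ for $d_*(a,b)=O(R)$. All implied constants depend only on $n$. By \eqref{star}, among elements of norm $O(R)$ this relation is compatible with products and inverses.

\begin{lemma}\label{order}
Let $(y_j)_{j\in\Z}$ satisfy $\norm{y_j}\leq R$ and $d_*(y_{j+l},y_jy_l)\leq R$ for all $j,l$. Then $\norm{y_j}_*=O(R)$ for all $j$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Since $G$ is connected, it acts on the right on $H\backslash G\cong\R$ by increasing homeomorphisms. Let $o$ be the coset $H$. By properness, $u:=\sup_j oy_j$ is finite, and $u=ow$ for some $w\in B_R$. Choose $a$ maximizing $ua$ over the compact set $\{a:\norm a_*\leq R\}$.

For all $j,l$ we have $y_jy_l=y_{j+l}a'$ with $\norm{a'}_*\leq R$. Thus $oy_jy_l\leq ua'\leq ua$. Taking the supremum over $j$, we get $uy_l\leq ua$. Apply this with $-l$ in place of $l$, and multiply on the right by $a^{-1}y_l$. Altogether,
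$$u\,y_{-l}a^{-1}y_l\;\leq\;uy_l\;\leq\;ua.$$
Now $a\equiv e$ and $y_{-l}a^{-1}y_l\equiv y_0\equiv e$. Open $d_*$-balls are connected, so there is $b_l\equiv e$ with $uy_l=ub_l$. Therefore
$$z_l:=wy_lb_l^{-1}w^{-1}\in H.$$
These elements have norm $O(R)$ and satisfy $z_l\equiv wy_lw^{-1}$. Hence $z_{j+l}\equiv z_jz_l$ in $G$, and also in $H$ by Corollary \ref{subgroup}. By induction $z_l\equiv e$, and so $y_l\equiv e$.
\end{proof}

\begin{lemma}\label{cube}
For each $\rho>0$ there is a continuous map $f:[0,1]^n\to G$ such that $d(f(q),f(q'))>\rho$ whenever $q,q'$ lie in opposite faces.
\end{lemma}

\begin{proof}
We again use induction. The image of $B_\rho$ in $H\backslash G$ is compact, so there is a path $\eta$ starting at $e$ with $H\eta(1)\cap B_\rho=\emptyset$. Let $f':[0,1]^{n-1}\to H$ be the map given by induction for the number $\rho+2\max_t\norm{\eta(t)}$. Set $f(q,t):=f'(q)\eta(t)$. The choice of $\eta$ separates the faces $t=0$ and $t=1$, and the triangle inequality separates the other pairs.
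\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
Fix $x\neq e$, and put $s:=\norm x$ and $R:=(6c+4)s$. Let $T$ be a positive integer, and take $f$ from Lemma \ref{cube} with $\rho=R+2Ts$. The map
$$[0,1]^n\times[0,T]\to G,\qquad(q,t)\mapsto f(q)x^{\floor t},$$
is $2s$-continuous. By Lemma \ref{lebesgue}(a), some path between opposite faces has image of diameter at most $R$. By the choice of $f$, these faces must be $t=0$ and $t=T$. After a left translation, we obtain continuous maps $g:[0,1]\to G$ and $t:[0,1]\to[0,T]$ with $g(0)=e$, $t(0)=0$, $t(1)=T$, and
$$p(\sigma):=g(\sigma)x^{\floor{t(\sigma)}}\in B_R\qquad\text{for all }\sigma.$$
For $j=0,\dots,T$, let $\sigma_j$ be the first time at which $t=j$, and put $y_j:=p(\sigma_j)$. Thus $y_0=e$. We claim that
\begin{equation}\label{hom}
y_1\equiv x,\qquad y_{l+j}\equiv y_ly_j\quad(j,l\geq0,\ j+l\leq T).
\end{equation}
On $[0,\sigma_1)$ we have $g=p$. Hence $g([0,\sigma_1])\subseteq B_R$, so $g(\sigma_1)\equiv e$ and $y_1=g(\sigma_1)x\equiv x$.

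For the second relation, let $\tau$ be the last time in $[0,\sigma_{l+j}]$ at which $t=l$. If $t(u)=t(v)$, then $g(v)g(u)^{-1}=p(v)p(u)^{-1}\in B_{2R}$. So Lemma \ref{loop}, applied to $g$ and $t$ on $[\sigma_l,\tau]$, gives $p(\tau)\equiv y_l$.

The function $t$ on $[0,\sigma_j]$ and the function $t-l$ on $[\tau,\sigma_{l+j}]$ both go from $0$ to $j$ within $[0,j]$. Lemma \ref{climb} gives a connected set of pairs $(u,v)$ with $t(v)=t(u)+l$ that contains $(0,\tau)$ and $(\sigma_j,\sigma_{l+j})$. On this set the function
$$p(v)p(u)^{-1}=g(v)\,x^l\,g(u)^{-1}$$
takes values in $B_{2R}$, by the left side, and is continuous, by the right side. Therefore $p(\tau)\equiv y_{l+j}y_j^{-1}$, which proves \eqref{hom}.

The implied constants do not depend on $T$. Let $T\to\infty$ and pass to a diagonal subsequence, using the compactness of $B_R$ and the continuity of $d_*$. We get $y_j\in B_R$ satisfying \eqref{hom} for all $j,l\geq0$. Put $y_{-j}:=y_j^{-1}$. For $j\geq l\geq0$ we have $y_jy_l^{-1}\equiv y_{j-l}\equiv y_l^{-1}y_j$. Taking inverses as well, we see that $y_{j+l}\equiv y_jy_l$ for all $j,l\in\Z$. Lemma \ref{order} now gives $x\equiv y_1\equiv e$. That is, $\norm x_*\leq C(n)\,c\,\norm x$.
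\end{proof}

\subsection{The dimension of linearly connected groups}
Corollary \ref{subgroup} also allows an induction for the converse. The gluing step below is a quantitative case of the Hurewicz theorem of \cite{BDLM}, which we prove directly.

\begin{theorem}\label{converse}
Let $G$ be a flagged group of dimension $n$ with a proper left-invariant distance $d$. If $d_*\leq\lambda d$, then $\dim_NG\leq n$, with a constant depending only on $n$ and $\lambda$.
\end{theorem}

\begin{proof}
The case $n=0$ is trivial, so let $n\geq1$. Replacing $d$ by $d_*$, we may assume that open balls are connected. Each coset $Hg$ is isometric to the flagged subgroup $g^{-1}Hg$, to which Corollary \ref{subgroup} applies. By induction, all these cosets have Nagata dimension at most $n-1$, with a constant depending only on $n$.

The distance $\bar d$ between cosets is a distance on $H\backslash G\cong\R$, whose open balls are the projections of the open balls of $G$. So $\bar d$ is proper, induces the usual topology, and its balls are intervals. In particular, the distance between the endpoints of an interval does not increase when we pass to a subinterval.

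Fix $s>0$. Choose an increasing sequence $(t_j)_{j\in\Z}$ with $\bar d(t_j,t_{j+1})=2s$; it is unbounded in both directions. Call the preimages in $G$ of the intervals $[t_j,t_{j+1})$ {\em levels}. A set of diameter at most $s$ lies in two consecutive levels. Group the levels into consecutive blocks $Z_m$, $m\in\Z$, of $n+1$ levels each. Number the levels in each block by $0,\dots,n$.

Three consecutive blocks lie within distance $6(n+1)s$ of a coset. By thickening covers of that coset, we find $c_1=c_1(n)$ such that, for each $r\geq s$, their union has a $c_1r$-bounded cover that is $n$-colored at scale $r$.

For even $m$, use this with $r=s$ to obtain a partition $\mathcal U_m$ of $Z_m$, with colors $1,\dots,n$. For odd $m$, use it with $r=(2c_1+1)s$ to obtain a cover $\mathcal V_m$ of $Z_{m-1}\cup Z_m\cup Z_{m+1}$. We assign each point of $G$ to a member of some $\mathcal V_m$, as follows.
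\begin{itemize}
\item A point of $Z_m$, with $m$ odd, goes to a member of $\mathcal V_m$ containing it.
\item For $U\in\mathcal U_m$ of color $i$, choose $V^\pm\in\mathcal V_{m\pm1}$ meeting $U$. The points of $U$ in levels $<i$ go to $V^-$, and those in levels $\geq i$ go to $V^+$.
\end{itemize}
Each point is within $c_1s$ of its assigned member. So the fibers of the assignment form a $C(n)s$-bounded cover of $G$.

Let $S$ have diameter at most $s$. Suppose first that $S$ meets a block $Z_m$ with $m$ odd. Then all its points are assigned to members of $\mathcal V_m$. These members meet the closed $c_1s$-neighborhood of $S$, so there are at most $n$ of them. Otherwise $S$ lies in two consecutive levels of a block $Z_m$ with $m$ even. It meets at most one member of $\mathcal U_m$ of each color, and only one color is split between these two levels. So $S$ meets at most $n+1$ fibers.
\end{proof}

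\section{Characterization of homogeneous spaces homeomorphic to $\R^n$}\label{sec:reduction}

The following reduction uses only standard Lie theory, for which we refer to \cite{Kn}, and it may be known to specialists. Related results, up to rough isometry, are in \cite{CKLNO}.

\begin{theorem}\label{reduction}
An isometrically homogeneous metric space $X$ homeomorphic to $\R^n$ is isometric to a flagged Lie group with a left-invariant distance.
\end{theorem}

\begin{proof}
The isometry group of $X$ is locally compact and second countable, its stabilizers are compact, and its identity component is transitive \cite[Section 2]{CKLNO}. Since it acts effectively and transitively on a connected manifold, it is a Lie group \cite{MZ}. Let $\Gamma$ be a closed connected transitive subgroup of least dimension. Let $K\subseteq\Gamma$ be a stabilizer, and let $\mf k\subseteq\mf g$ be the Lie algebras. Since $\Gamma/K$ is contractible, the Cartan--Iwasawa--Malcev theorem shows that $K$ is a maximal compact subgroup, and that it contains a conjugate of every compact subgroup of $\Gamma$.

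Let $p:\mf g\to\mf s$ be the projection onto a simple factor of $\mf g/\operatorname{rad}\mf g$. We claim that $\mf s\cong\mf{sl}_2(\R)$ and $p(\mf k)=0$.

The map $p$ comes from a homomorphism of $\Gamma$ onto the adjoint group of $\mf s$. If $\mf q\neq\mf s$ is the Lie algebra of a closed subgroup of the adjoint group, then
\begin{equation}\label{minimal}
\mf q+p(\mf k)\neq\mf s.
\end{equation}
Indeed, otherwise the closed connected subgroup with Lie algebra $p^{-1}(\mf q)$ would have an open and closed orbit, against the minimality of $\Gamma$.

Let $\mf k_0\supseteq p(\mf k)$ be the Lie algebra of a maximal compact subgroup of the adjoint group. By Levi's theorem, $\mf k_0':=[\mf k_0,\mf k_0]$ lifts to a compact semisimple subalgebra of $\mf g$, which generates a compact subgroup. So $p(\mf k)$ contains a conjugate of $\mf k_0'$. This conjugate is semisimple and lies in $\mf k_0$, so it equals $\mf k_0'$. Taking $\mf q=0$ in \eqref{minimal}, we see that $\mf s$ is noncompact.

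Let $\mf s=\mf k_0+\mf a+\mf n$ be an Iwasawa decomposition, $\theta$ the Cartan involution, and $\mf m$ the centralizer of $\mf a$ in $\mf k_0$. Taking $\mf q=\mf a+\mf n$ gives $p(\mf k)\neq\mf k_0$. The center of $\mf k_0$ has dimension at most one. Hence $p(\mf k)=\mf k_0'$, and this has codimension one in $\mf k_0$. By \eqref{minimal}, every proper parabolic subalgebra $\mf q\supseteq\mf m+\mf a+\mf n$ satisfies
\begin{equation}\label{parabolic}
\mf q\cap\mf k_0\subseteq\mf k_0'.
\end{equation}

The algebra $\mf k_0$ is generated by $\mf m$ and the vectors $Y+\theta Y$ with $Y$ in a simple restricted root space. This follows by induction on the height of roots, since these root spaces generate $\mf n$ and
$$[Y+\theta Y,Z+\theta Z]=(1+\theta)[Y,Z]+(1+\theta)[\theta Y,Z].$$
If $\dim\mf a\geq2$, each of these generators lies in a proper parabolic subalgebra containing $\mf m+\mf a+\mf n$. This contradicts \eqref{parabolic}. So $\mf s$ has real rank one. As $\mf k_0$ has a center, $\mf s\cong\mf{su}(m,1)$ and $\mf k_0'=\mf{su}(m)$. Here $\mf m$ consists of the traceless matrices $\operatorname{diag}(A,it,it)$ with $A\in\mf u(m-1)$. For $m\geq2$ we can have $t\neq0$, which again contradicts \eqref{parabolic}. Hence $m=1$, and the claim is proved.

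It follows that $\mf k\subseteq\operatorname{rad}\mf g$. Elements of $\operatorname{rad}\mf g\cap[\mf g,\mf g]$ are ad-nilpotent, whereas elements of $\mf k$ are ad-semisimple. So $\mf k\cap[\mf g,\mf g]$ is central, and it vanishes because the action is effective. Choose a complement $\mf g'$ of $\mf k$ containing $[\mf g,\mf g]$. It is an ideal, so it is complementary to every conjugate of $\mf k$. The simply connected group $G$ with Lie algebra $\mf g'$ therefore acts on $X$ by isometries, with open orbits and discrete stabilizers. Since $X$ is connected and simply connected, the orbit map $G\to X$ is a homeomorphism. We use it to pull back the distance.

It remains to see that a nontrivial simply connected Lie group $G$, all of whose simple Levi factors are $\mf{sl}_2(\R)$, is flagged. Such a group maps onto $\R$ or onto the universal cover of $\mathrm{SL}_2(\R)$. Let $H$ be the kernel in the first case, and the preimage of the Iwasawa subgroup $AN$ in the second. Then $H\backslash G\cong\R$, so $G$ is homeomorphic to $H\times\R$. Thus $H$ is connected and simply connected. Its simple Levi factors are again $\mf{sl}_2(\R)$, and we conclude by induction.
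\end{proof}

Theorem \ref{main} follows from Theorems \ref{hard}, \ref{converse} and \ref{reduction}, since $\dim_NX\geq n$ always holds.

\section{Characterization of the Nagata dimension of abelian groups}

For a subset $D$ of an abelian group, $mD$ denotes the sumset $D+\dots+D$ with $m$ terms.

\subsection{From Bohr sets and approximate subgroups to covers}

\begin{lemma}\label{net}
Let $D\ni0$ be a symmetric subset of an abelian group, and suppose that $3D$ is covered by $M$ translates of $D$. Then the group has a cover by translates of $2D$ such that each translate of $D$ meets at most $M$ members.
\end{lemma}

\begin{proof}
Take a maximal set $Y$ in which no two distinct points differ by an element of $2D$. The sets $y+2D$, $y\in Y$, cover the group. If $x+D$ meets $y+2D$, then $y\in x+3D$. Each translate of $D$ contains at most one point of $Y$, so there are at most $M$ such $y$.
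\end{proof}

If $D$ is a $K$-approximate subgroup, we can take $M=K^2$. This proves the ``if'' part of Theorem \ref{abelian}(ii). A Bohr set of rank $k$ is a $4^k$-approximate subgroup, as one sees by cutting $[-2,2]$ into four unit intervals. So the ``only if'' part of (ii) will follow from (i).

For $\theta$ in $\R$, or in $\R/\ell\Z$ with $\ell\geq4$, we have
\begin{equation}\label{contract}
|j\theta|\leq1\ \text{ for }j=1,\dots,m\quad\Longrightarrow\quad|\theta|\leq1/m.
\end{equation}
Indeed, represent $\theta$ in $[-1,1]$. The first multiple that leaves $[-1,1]$ lies in $[-2,2]$, so it is more than $1$ away from $\ell\Z$.

\begin{proof}[Proof of the ``if'' part of Theorem \ref{abelian}(i)]
Fix $s>0$ and put $m:=4k+5$. Take a Bohr set $T$ in $G_{ms}$ with $B_{ms}\subseteq T\subseteq B_{Cms}$, defined by $\chi=(\chi_1,\dots,\chi_k)$. By \eqref{contract}, $|\chi_i|\leq1/m$ on $B_s$.

For the target of each $\chi_i$ choose a period $P_i\in[1/2,1]$, with $\ell_i/P_i$ an integer if the target is a circle. For each color $j=0,\dots,k$, remove from this target the closed $1/m$-neighborhood of $jP_i/(k+1)+P_i\Z$. Give the color $j$ to all products of the remaining arcs, one arc from each target.

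In each target, the sets removed for different colors are disjoint. So each of the $k$ coordinates of a point excludes at most one color, and the colored boxes cover the product of the targets. In the maximum distance, they have diameter at most $1$, and boxes of the same color are more than $1/m$ apart. Their preimages under $\chi$ form a $Cms$-bounded cover of $G_{ms}$ of $s$-multiplicity at most $k+1$. We translate it to the other cosets of $G_{ms}$, which are more than $s$ apart.
\end{proof}

\subsection{Connected approximate subgroups of free abelian groups}
Let $F$ be a free abelian group with a given basis, possibly infinite. Give $V:=F\otimes\R$ the $\ell^1$-norm. A {\em chain} is a finite sequence in $F$ in which consecutive terms differ by $0$ or by plus or minus a basis vector. A set is {\em chain-connected} if any two of its points are joined by a chain inside it. Sums of chain-connected sets are chain-connected.

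In this subsection, $D\subseteq F$ is a chain-connected $K$-approximate subgroup that contains the basis. Let $|\cdot|_D$ be the word norm for the generating set $D$; it is at most the $\ell^1$-norm. Choose $\Xi\subseteq3D$ with at most $K$ elements and $2D\subseteq\Xi+D$. Then
\begin{equation}\label{growth}
(j+1)D\subseteq j\Xi+D\qquad\text{for all }j\geq0.
\end{equation}

The next lemma has a constant independent of the rank of $F$. Its proof parametrizes configurations by roots of real polynomials, as in the classical description of the symmetric products of the projective plane. For an earlier use of the Borsuk--Ulam theorem on abelian groups of large rank, see \cite{FS}.

\begin{lemma}\label{torsion}
There is $C_1=C_1(K)$ such that $|z|_D\leq C_1|2z|_D$ for all $z\in F$.
\end{lemma}

\begin{proof}
We first construct covers. Let $\rho$ be a positive integer and $q:=\lceil\rho/(3K)\rceil$. By \eqref{growth}, each element of $3\rho D$ lies in a set $\sum_{\xi\in\Xi}n_\xi\xi+D$ with $0\leq n_\xi<3\rho$. Divide each $n_\xi$ by $q$. The quotients are less than $9K$, and the remainders contribute an element of $3K(q-1)D\subseteq(\rho-1)D$. So $3\rho D$ is covered by $M:=(9K)^K$ translates of $\rho D$. By Lemma \ref{net}, the space $(F,|\cdot|_D)$ has a $4\rho$-bounded cover of $\rho$-multiplicity at most $M$.

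Let $z\neq0$ and $a:=|2z|_D$. Write $V_j$ for the set of points of $V$ with at most $j$ non-integer coordinates. Choose a path $\gamma:[-1,1]\to V_1$ that follows a chain from $0$ to $z$. Choose a path $\alpha$ in $V_1$ that follows a chain in $aD$ from $2z$ to $0$. Both paths lie in a finite-dimensional coordinate subspace, in which $V_2$ is the $2$-skeleton of the cubical grid and so is simply connected. Hence there is a continuous map $\Delta$ from the closed upper half of the unit disc to this $2$-skeleton, equal to $2\gamma$ on $[-1,1]$ and tracing $\alpha$ on the semicircle. Extend it to $\mathbb C$ by
$$\Delta(\bar w)=\Delta(w),\qquad\Delta(w)=\Delta(w/|w|)\quad\text{for }|w|\geq1.$$

Put $m:=2M-1$, and view $S^m$ as the unit sphere in the space of real polynomials of degree at most $m$. For $p\in S^m$, let $\varepsilon(p)$ be $0$ or $1$ according as the leading nonzero coefficient of $p$ is positive or negative. Define
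$$v(p):=\varepsilon(p)z+\frac12\sum_{p(w)=0}\Delta(w),$$
where complex roots are counted with multiplicity. A real root contributes a point of $V_1$, and a pair of conjugate roots contributes a point of $V_2$. So $v(p)\in V_m$. Let $h(p)\in F$ be obtained by rounding down the coordinates of $v(p)$. Then $h(p)$ is within $\ell^1$-distance $m$ of $v(p)$, and
$$h(-p)-h(p)=\pm z.$$

We claim that $h$ is $\delta$-continuous for $\delta:=4(m+1)a$. Fix $p$, and take $t_0>1$ larger than the moduli of its roots. Let $\tilde p$ be close enough to $p$. Then $\tilde p(t_0)$ and $p(t_0)$ have the same sign. Moreover, $\deg p$ of the roots of $\tilde p$ are close to those of $p$, and together they change $v$ by at most $1$ in $\ell^1$-norm. The other roots of $\tilde p$ have modulus greater than $t_0$.

Among these large roots, a negative one contributes $0$, a positive one contributes $z$, and a conjugate pair contributes a point within $\ell^1$-distance $1$ of $aD$. Let $N$ be the number of large positive roots. Comparing signs at $t_0$, we see that $N+\varepsilon(\tilde p)-\varepsilon(p)$ is even, and it lies in $[0,m+1]$. Since $2z\in aD$, the vector $v(\tilde p)-v(p)$ is within $\ell^1$-distance $m+1$ of $(m+1)aD$. Therefore
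$$|h(\tilde p)-h(p)|_D\leq(m+1)a+(m+1)+2m\leq\delta,$$
as claimed. Lemma \ref{lebesgue}(b), applied to the cover with $\rho=3\delta$, gives $|z|_D\leq14\delta=112Ma$.
\end{proof}

Let $\nu(w):=\lim_{j\to\infty}|jw|_D/j$ be the stable norm. It is subadditive, homogeneous over $\Z$, and bounded by the $\ell^1$-norm. So it extends to a seminorm on $V$.

\begin{proposition}\label{stable}
There is $C_2=C_2(K)$ such that $|w|_D\leq3\nu(w)+C_2$ for all $w\in F$.
\end{proposition}

\begin{proof}
Let $L(w)$ be the least $j\geq0$ with $w\in j\Xi+D$. Then
$$L(w)\leq|w|_D\leq3L(w)+1,\qquad L(w+w')\leq L(w)+L(w')+1.$$
Write $2w\in\sum n_\xi\xi+D$ with $n_\xi\geq0$ and $\sum n_\xi=L(2w)$. Put $y:=\sum\floor{n_\xi/2}\xi$. Then $L(y)\leq L(2w)/2$ and $|2(w-y)|_D\leq3K+1$. By Lemma \ref{torsion},
$$L(w)\leq\tfrac12L(2w)+C',\qquad C':=(3K+1)C_1+1.$$
Iterating gives $L(w)\leq2^{-j}|2^jw|_D+2C'$ for all $j$. Hence $L(w)\leq\nu(w)+2C'$.
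\end{proof}

\subsection{From covers to Bohr sets}
We now prove the ``only if'' part of Theorem \ref{abelian}(i). Suppose that $\dim_NG\leq k$ with constant $c$, and fix $s>0$. Let $F$ be the free abelian group with basis $(e_b)_{b\in B_s}$, and let $\pi:F\to G_s$ send $e_b$ to $b$. Put $R:=(3c+2)(k+1)s$. Let $A$ be the set of points joined to $0$ by a chain in $\pi^{-1}(B_R)$. This set is symmetric and chain-connected, and it contains the basis.

The next two lemmas use a dimension bound to absorb one path into a sum of others, an idea that goes back to Gleason and Palais \cite{GP}.

\begin{lemma}\label{hex}
Let $P_0,\dots,P_k$ be chains from $0$ to $x_0,\dots,x_k$. Then, for some $i$,
$$x_i\in A+\sum_{j\neq i}(P_j-P_j).$$
\end{lemma}

\begin{proof}
Write $P_j=(P_j(0),\dots,P_j(N_j))$ with $N_j\geq1$. On $\prod_j[0,N_j]$ define $h(t):=\sum_jP_j(\floor{t_j})$. The map $\pi\circ h$ is $(k+1)s$-continuous. Take the path given by Lemma \ref{lebesgue}(a), and say that it joins $t_i=0$ to $t_i=N_i$. Since it is axis-parallel, $h$ maps it to a chain. The projection of this chain to $G$ has diameter at most $R$, so the difference of its endpoints lies in $A$.
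\end{proof}

\begin{lemma}\label{doubling}
There are $r_0$ and $K$, depending only on $k$, such that $rA$ is a $K$-approximate subgroup for some integer $1\leq r\leq r_0$.
\end{lemma}

\begin{proof}
Put $r_i:=(2k+1)5^{k-i}$ for $i=0,\dots,k$, and $K:=(2r_0)^{2k}$. Suppose that no $r_iA$ is a $K$-approximate subgroup. We choose successively points $x_i\in2r_iA$, and chains $P_i\subseteq2r_iA$ from $0$ to $x_i$ covered by $2r_i$ translates of $A$, such that
\begin{equation}\label{avoid}
x_i\notin\sum_{j<i}(P_j-P_j)+(r_i-2k)A.
\end{equation}
This is possible. Indeed, the sum over $j<i$ is covered by $\prod_{j<i}(2r_j)^2\leq K$ translates of $2kA$. So the right side of \eqref{avoid} is covered by $K$ translates of $r_iA$, and it cannot contain $2r_iA$. Once $x_i$ is chosen, we get $P_i$ by concatenating translates of $2r_i$ chains in $A$.

For $j>i$ we have $P_j-P_j\subseteq4r_jA$, and $1+4\sum_{j>i}r_j=r_i-2k$. Thus \eqref{avoid} contradicts Lemma \ref{hex}.
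\end{proof}

\begin{proof}[End of the proof of Theorem \ref{abelian}]
Take $D:=rA$ from Lemma \ref{doubling}, and let $\nu$ be its stable norm. Then $\nu\leq1$ on $A$, and $\norm{\pi(w)}\leq rR|w|_D$ for $w\in F$.

Given $k+1$ distinct basis vectors, apply Lemma \ref{hex} to the straight chains of length $N$ in their directions. We find an element of $A$ in their span with one coordinate equal to $N$. As $N$ is arbitrary, $\nu$ is not a norm on this span. Hence $V/\{\nu=0\}$ has dimension at most $k$. By John's ellipsoid theorem, there is a linear map $\varphi:V\to\R^k$ with $|\varphi|\leq\nu\leq\sqrt k\,|\varphi|$. So $|\varphi(e_b)|\leq1$, and Proposition \ref{stable} gives
$$\norm{\pi(w)}\leq C(k)\,cs\,(1+|\varphi(w)|)\qquad\text{for all }w\in F.$$

Let $\Lambda$ be the closure of $\varphi(\ker\pi)$. Then $\varphi$ induces a homomorphism $\psi:G_s\to\R^k/\Lambda$. In the quotient norm, $|\psi|\leq1$ on $B_s$. Taking the infimum over all $w$ with $\pi(w)=x$, we get
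\begin{equation}\label{model}
\norm x\leq C(k)\,cs\,(1+|\psi(x)|)\qquad\text{for all }x\in G_s.
\end{equation}

It remains to split $\R^k/\Lambda$ into lines and circles. After dividing by the identity component of $\Lambda$, we may assume that $\Lambda$ is a discrete subgroup of a Euclidean space of dimension at most $k$. By Hermite's inequality, $\Lambda$ has a basis whose product of lengths is at most $C(k)$ times the covolume of $\Lambda$ in its span. Normalize this basis, and complete it by an orthonormal basis of the orthogonal complement. The result is a basis of unit vectors whose determinant has absolute value at least $1/C(k)$.

The coordinates in this basis give a $C(k)$-biLipschitz isomorphism from the quotient to a product of at most $k$ lines and circles, with the maximum distance. Rescale it to be $1$-Lipschitz, and let $\chi_i$ be the components of $\psi$. Discard the circles of length less than $4$; this changes $\max_i|\chi_i|$ by at most $2$. Add trivial homomorphisms to reach the number $k$. The resulting Bohr set contains $B_s$, and by \eqref{model} it lies in $B_{C(k)cs}$.
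\end{proof}

\begin{proof}[Proof of Corollary \ref{curves}]
Here $G_s=\R$. If a Bohr set contains $B_s$, then its defining homomorphisms are continuous by \eqref{contract}, so they have the form $x\mapsto\alpha_ix$. This gives the first assertion.

If $d_*\leq\lambda d$, then the closure of the open $d_*$-ball of radius $2\lambda s$ is a symmetric closed interval, possibly all of $\R$. It is thus a Bohr set of rank one between $B_s$ and $B_{2\lambda s}$.

Conversely, suppose that $B_s\subseteq T_s\subseteq B_{Cs}$ with $T_s$ of rank one. If every $T_s$ is connected, then $d_*\leq Cd$. A disconnected $T_s$ is a periodic union of intervals, so finitely many of its translates cover $\R$. If one occurs, then $d$ is bounded, and hence so is $d_*$. For all $s$ below some $s_0>0$, the set $B_{Cs}$ is compact, so $T_s$ is connected. Thus $\norm x_*/\norm x$ is bounded both for $0<\norm x<s_0$ and for $\norm x\geq s_0$.
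\end{proof}

\section{Pathological examples}

We prove Theorem \ref{examples}. As in \cite{H1,H2}, the lower bounds come from large grids placed at widely separated scales. Theorem \ref{abelian} supplies the matching upper bounds.

\subsection{Homogeneous curves of every dimension}
Let $(T_r)_{r\in\Z}$ be compact symmetric neighborhoods of $0$ in $\R$, with union $\R$ and intersection $\{0\}$, such that $T_r+T_r+T_r\subseteq T_{r+1}$. The Birkhoff--Kakutani construction gives a proper invariant distance on $\R$ with
$$T_r\subseteq B_{2^r}\subseteq T_{r+1}\qquad\text{for all }r.$$

Fix an integer $k\geq1$. For $r\leq0$ put $T_r:=[-3^r,3^r]$. We define the other sets in consecutive runs $T_{r_j},\dots,T_{r_j+j}$, for $j=1,2,\dots$. For the $j$-th run, put $N:=10\cdot3^j$, and choose $a$ so large that $[-a,a]\supseteq3T_{r_j-1}$. For $l=1,\dots,k$ let $\chi_l(x):=x/(aN^{l-1})$, taken modulo $N$ if $l<k$ and in $\R$ if $l=k$. Set
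$$T_{r_j+i}:=\{x\;:\;|\chi_l(x)|\leq3^i\text{ for }l=1,\dots,k\},\qquad i=0,\dots,j.$$
These sets satisfy the conditions above, and all of them are Bohr sets of rank $k$. So the resulting distance $d_k$ has Nagata dimension at most $k$.

For the lower bound, note that $aN^{l-1}\in T_{r_j}$ for $l=1,\dots,k$. Hence
$$h:[0,3^j]^k\to\R,\qquad h(t):=\sum_{l=1}^k\floor{t_l}\,aN^{l-1},$$
is $k2^{r_j}$-continuous. If $|t_l-t_l'|=3^j$, then
$$|\chi_l(h(t)-h(t'))|\geq3^j-\frac{3^j}{N-1}>3^{j-1}.$$
So $h(t)-h(t')\notin T_{r_j+j-1}$, and the images of opposite faces are more than $2^{r_j+j-2}$ apart. If the dimension were at most $k-1$ with constant $c$, Lemma \ref{lebesgue}(a) would give $2^{j-2}\leq(3c+2)k$, which fails for large $j$. Thus $\dim_N(\R,d_k)=k$.

To obtain infinite dimension, let $k$ vary with $j$ so that it takes every positive integer value infinitely often.

\subsection{Surfaces of dimension two that are not linearly connected}
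Let $Y$ be either $\R/\Z$ with its usual distance, or $\R$ with the distance $\min\{1,|y-y'|\}$. Give $X:=(\R,d_2)\times Y$ the sum of the two distances. In the first case $X$ is proper, and in the second it is homeomorphic to $\R^2$.

For small $s$, the ball $B_s$ of $X$ lies in a product of two symmetric intervals contained in $B_{5s}$. For $s\geq1$, it lies in a set $T_r\times Y$ contained in $B_{5s}$. These are Bohr sets of rank two, and the one for $s=1$ also serves at the intermediate scales. By Theorem \ref{abelian}, $\dim_NX=2$.

The projection of $X$ onto $\R\times\{0\}$ is a $1$-Lipschitz retraction, and $(\R,d_2)$ is not linearly connected by Corollary \ref{curves}. Hence $X$ is not linearly connected. \qed

\end{document}
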